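\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Ex{\mathsf{E}}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\ch{\mathbf{1}}
\newcommand\ep{\varepsilon}
\newcommand\Uu{\mathcal{U}}
\newcommand\supp{\operatorname{\sf supp}}
\newcommand\Exp{\operatorname{\sf Exp}}

\numberwithin{equation}{section}
\newtheoremstyle{thmsty}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{defsty}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{thmsty}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{defsty}
\newtheorem{exa}[equation]{Example.}
\newtheorem{exs}[equation]{Examples.}

\begin{document}
\title[Iterated absolute differences]{Iterated absolute differences of independent random variables}
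\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replace a random variable by the absolute difference of two independent
copies, and iterate. The non-trivial fixed points of this operation are the
exponential laws and their lattice analogues. We determine their domains of
attraction. For lighter tails we obtain an exponential scaling limit. In
particular, if the initial law is non-singular and its support has finite
diameter $D$, then $n$ times the $n$-th iterate converges in law to an
exponential variable with mean $D/\log 2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $X_0$ be a real random variable whose law $\mu$ is not a point mass. Its
\emph{iterated absolute differences} are given by
\begin{equation}\label{eq:rec}
X_{n+1}=|X_n-X_n'|\,,\quad\text{where $X_n'$ is an independent copy of $X_n\,$.}
\end{equation}
Thus $X_n$ is the number that is left when $2^n$ independent samples are
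paired off round after round, each pair being replaced by its distance. We
write $T\mu$ for the law of $X_1$, so that $X_n$ has law $T^n\mu$.

A law is fixed by $T$ when it is stationary for the reflected random walk
$x\mapsto|x-Y|$ whose steps have that same law. These laws were found by
{\sc Puri and Rubin}~\cite{PuRu}; see {\sc Stadje}~\cite{St} and
{\sc Rao and Shanbhag}~\cite{RaSh} for the complete statement. Apart from
$\delta_0\,$, they are the exponential laws $\gamma_{0,\theta}=\Exp(\theta)$
with rate $0<\theta<\infty$, and the laws $\gamma_{h,\theta}$ with $h>0$ and
$0<\theta\le\infty$, where
\begin{equation}\label{eq:fix}
\gamma_{h,\theta}(0)=\frac{1-q}{2}\,,\qquad
\gamma_{h,\theta}(jh)=\frac{1-q^2}{2}\,q^{j-1}\quad(j\ge1)\,,\qquad
q=e^{-\theta h}.
\end{equation}
In particular, $\gamma_{h,\infty}$ is equidistribution on $\{0,h\}$.

Our subject is the corresponding convergence problem: which initial laws are
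attracted by which fixed point? {\sc Teodorescu}~\cite{Te} proposed that the
limit is exponential, with rate equal to the radius of convergence of the
moment generating function. He supported this by computations for special
families of densities, in the continuous time analogue $\dot\mu=T\mu-\mu$.
On the integers, that analogue is closely related to the cluster eating system
of {\sc Redner, ben-Avraham and Kahng}~\cite{RBK}; see {\sc da Costa, Pinto
and Sasportes}~\cite{CPS}. {\sc Lu and Nowicki}~\cite{LuNo} returned to the
question of the possible limits under $T$, and analysed the fixed points. We
know of no convergence theorem for general initial laws.

The recursion \eqref{eq:rec} is also the tree version of the random Gilbreath
array of {\sc Chase}~\cite{Ch} and {\sc Chase, Hunter and Tao}~\cite{CHT}. In
that array one takes differences of neighbours, which are dependent. For a
continuous model, a decay of order $1/n$ is tentatively conjectured in
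\cite{CHT}. We shall find this rate, with its constant, on the tree with
bounded non-singular data. We make no claim about the dependent array.

We call $\mu$ \emph{lattice} if its support lies in a coset of $h\Z$ for some
$h>0$, and the largest such $h$ is its \emph{span}. In the \emph{non-lattice}
case we set $h=0$. The tail enters through
\begin{equation}\label{eq:phi}
\varphi(x)=-\log\Prob[X_1>x]\qquad\text{and}\qquad
\Lambda(s)=\log\Ex\bigl(e^{sX_1}\bigr).
\end{equation}
If $X_0\ge0$, then $\Prob[X_0>x+c]\,\Prob[X_0\le c]\le\Prob[X_1>x]\le2\,\Prob[X_0>x]$.
Hence the existence and the value of $\lim_{x\to\infty}\varphi(x)/x$ can then
be read off from the tail of $\mu$ itself.

In \S\ref{sec:basic} we represent the positive part of $T^n\mu$ by a sum of
independent variables, conditioned on an event with probability of order
$2^{-n}$. For such sums, exponential limits are familiar from {\sc Bahadur and
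Rao}~\cite{BaRa}. The difficulty here is that the summands are the earlier
iterates, and nothing is known about them in advance: they might collapse,
explode, or come close to a lattice. In \S\ref{sec:scale} we show that a
positive fraction of them have the right size. In \S\ref{sec:ratio} this is
turned into a ratio limit theorem.

The first main result is Theorem \ref{thm:A} in \S\ref{sec:domain}. It says
that $T^n\mu\to\gamma_{h,\theta}$ if and only if $\mu$ has span $h$ and
$\varphi(x)/x\to\theta$. No moment or smoothness assumption is made. We also
see that the radius of convergence alone does not decide the question.

The second main result is Theorem \ref{thm:B} in \S\ref{sec:light}. It gives
an exponential scaling limit, with explicit normalisation, when $\mu$ is
non-singular and $\Lambda$ is regularly varying. This covers bounded and
Gaussian data. For the degenerate limit $\delta_0$ we obtain necessary
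conditions and sufficient ones, but no complete criterion.

\section{Basic facts on difference laws}\label{sec:basic}

We set $\mu_k=T^{k+1}\mu$ for $k\ge0$, so that each $\mu_k$ is the law of an
absolute difference. Throughout, $\xi,Y_0,Y_1,\dots$ are independent, $\xi$ has
law $\mu_0\,$, and $Y_k$ has law $\mu_k\,$. We write
\begin{gather*}
S_n=Y_0+\dots+Y_{n-1}\,,\qquad R_n=\xi-S_n\,,\qquad p_k=\Prob[Y_k>0]\,,\\
G_k(r)=\Prob[Y_k\le r]\,,\qquad L_k(s)=\Ex\bigl(e^{-sY_k}\bigr)\,,\qquad
\psi_n(s)=-\sum_{k<n}\log L_k(s)\,.
\end{gather*}
The function $\psi_n$ is concave and $\psi_n(0)=0$. The \emph{tilted} laws are
$$
\pi_k^s(dy)=e^{-sy}\mu_k(dy)/L_k(s)\,,
$$
and under $\Prob^s$ the $Y_k$ are independent with these laws. The positive
constants $c,C$ may change from line to line, and never depend on $k$ or $n$.

\medskip
\noindent\textbf{A. Concentration}
\smallskip

\noindent
Part (a) below is a crude relative of the ``123 theorem'' of {\sc Alon and
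Yuster}~\cite{AlYu}.

\begin{lem}\label{lem:conc}
\emph{(a)} If $I$ is an interval of length at most $r$, where $r>0$, then
$\mu_k(I)\le6\,G_k(r)$. In particular, $G_k(r)>0$, and $G_k(Kr)\le12K\,G_k(r)$
for $K\ge1$.
\\[3pt]
\emph{(b)} $p_k\ge p_*=\min\{p_0\,,1/3\}>0$ for all $k$.
\\[3pt]
\emph{(c)} For $s,r>0$ we have $L_k(s)\le10\,G_k(1/s)$ and
$\pi_k^s([0,r])\ge e^{-sr}\min\{sr,1\}/120$. The first two moments of $sY_k$
under $\Prob^s$ are bounded by an absolute constant.
\end{lem}

\begin{proof}
(a) Let $w_j=\Prob[jr\le X_k<(j+1)r]$. Then $G_k(r)\ge\sum_jw_j^2\,$. If
$X_k-X_k'\in I$, the difference of the indices of the two cells has at most
three possible values. By the Cauchy--Schwarz inequality, each of them has
probability at most $\sum_jw_j^2\,$. The same holds for $-I$.

(b) The same inequality gives $\mu_k(x)\le2\mu_k(0)$, whence $\mu_k(x)\le2/3$,
for every $x>0$. Therefore
$\mu_{k+1}(0)=\sum_x\mu_k(x)^2\le\max\{\mu_k(0),2/3\}$.

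(c) Apply (a) to the intervals $[j/s,(j+1)/s]$. This gives the first bound.
Since $L_k(s)\ge G_k(1/s)/e$, it also shows that the $j$-th interval has
$\pi_k^s$-measure at most $6e^{1-j}$, which bounds the moments. The second
bound follows from the first and (a).
\end{proof}

\medskip
\noindent\textbf{B. Following the larger number}
\smallskip

\noindent
If $X_n>0$, we can trace it back through the larger member of each pair. A
one-sided inequality of this kind yields the lower bound for the continuous
model in \cite{CHT}. On the tree there is an identity.

\begin{lem}\label{lem:rep}
For every Borel set $A\subset(0,\infty)$, we have
$\mu_n(A)=2^n\,\Prob[R_n\in A]$.
\end{lem}

\begin{proof}
By symmetry, $\mu_{n+1}(A)=2\int\mu_n(A+y)\,\mu_n(dy)$. Since
$A+y\subset(0,\infty)$, we can use induction.
\end{proof}

In particular,
\begin{equation}\label{eq:basic}
p_*\le2^n\,\Prob[R_n>0]\le1\,,\qquad\text{and}\qquad
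n\log2+\Lambda(s)-\psi_n(s)\ge\log p_*
\end{equation}
for $s\ge0$, by Markov's inequality. We shall often use that $R_n+Y_k$ is
independent of $Y_k$ when $k<n$.

\begin{lem}\label{lem:smooth}
Let $Z$ be the sum of some of $Y_0\,,\dots,Y_{n-1}\,$. If $x>0$ and
$I\subset(x,\infty)$ is an interval, then
$$
\mu_n(I)\;\Prob[Z\le x]\le\sup_y\Prob[Z\in y-I]\,.
$$
\end{lem}

\begin{proof}
The variable $W=R_n+Z$ is independent of $Z$, and $R_n\in I$ implies $W>x$.
Thus $\mu_n(I)$ is at most $2^n\,\Prob[W>x]$ times the supremum. On the other
hand, $2^n\,\Prob[W>x]\,\Prob[Z\le x]\le2^n\,\Prob[R_n>0]\le1$.
\end{proof}

We also need the change of measure behind the G\"artner--Ellis theorem; compare
with \cite[\S2.3]{DeZe}.

\begin{lem}\label{lem:GE}
Suppose that $\frac1n\log\Ex(e^{tZ_n})\to g(t)\in\R$ for all $t$ near $u$, and
that $g$ is differentiable at $u$. Let $B_n=[\,|Z_n/n-g'(u)|\ge\ep\,]$, where
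$\ep>0$. Under the probability with density proportional to $e^{uZ_n}$, the
event $B_n$ is exponentially unlikely in $n$. Moreover,
$$
\liminf_{n\to\infty}\tfrac1n\log\Prob(B_n^c)\ge g(u)-u\,g'(u)\,.
$$
\end{lem}

\begin{proof}
The first claim is Markov's inequality for $e^{\pm\delta Z_n}$ with small
$\delta$. Undoing the change of measure gives the second one with an error
$|u|\ep$, and we may decrease $\ep$.
\end{proof}

\medskip
\noindent\textbf{C. Arithmetic}
\smallskip

\noindent
Let $\Uu=\bigcup_k\supp(\mu_k)$. Part (a) below is the Euclidean algorithm,
which plays a similar role for reflected random walk in an argument of Benda
that is presented by {\sc Kloas and Woess}~\cite[\S3]{KlWo}.

\begin{lem}\label{lem:euclid}
\emph{(a)} If $h>0$ then $h\in\Uu\subset h\Z$. If $h=0$ then $\Uu$ has
arbitrarily small positive elements.
\\[3pt]
\emph{(b)} Let $y\in\Uu$ and $0<y<a$. For each sufficiently small $\ep>0$ there
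is $c>0$ such that, for all large $k$,
$$
\mu_{k+1}\bigl((y-4\ep,y+4\ep)\bigr)\ge c\,\mu_k\bigl((a-\ep,a+\ep)\bigr)^2.
$$
\end{lem}

\begin{proof}
(a) The supports contain $0$, so they increase, and $\Uu$ is closed under
absolute differences. Suppose that $h'=\inf(\Uu\setminus\{0\})>0$. Then $\Uu$ is
$h'$-separated, so $h'\in\Uu$, and repeated subtraction shows that
$\Uu\subset h'\Z$. Hence $h\ge h'$. Since $h>0$ implies $\Uu\subset h\Z$, both
claims follow.

(b) Let $y\in\supp(\mu_m)$ and $k>m$. Set $J=(a-\ep,a+\ep)$ and $W=R_k+Y_m\,$.
By Lemma \ref{lem:rep} there is $u\ge0$ with $2^k\,\Prob[W\in J+u]\ge\mu_k(J)$.
Combine the event $[W\in J+u]$ first with $[Y_m<\ep]$ and then with
$[\,|Y_m-y|<\ep\,]$. We see that the $2\ep$-neighbourhoods of both $a+u$ and
$a+u-y$ have $\mu_k$-measure at least $c\,\mu_k(J)$. Now take the difference of
two independent samples.
\end{proof}

\section{Steps of the right size}\label{sec:scale}

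In this section and the next, $b_n>0$ stands for the presumed size of $Y_n\,$.
We consider the following conditions.
\begin{itemize}
\item[(A1)] Either $h=1$ and $b_n\equiv1$, or there is $\eta>0$ such that
$\Prob[\xi>\eta\,n\,b_n]\ge e^{-n/4}$ for all large $n$.
\item[(A2)] $\Lambda(u/b_n)=O(n)$ for some $u>0$.
\item[(A3)] For every $K>0$,
$$
\lim_{x\to\infty}\,\limsup_{n\to\infty}\,\frac1n\sum_{k<n}\,\sup_I\mu_k(I)=0\,,
$$
where $I$ ranges over the intervals in $(xb_n\,,\infty)$ of length at most
$Kb_n\,$.
\end{itemize}
By \eqref{eq:basic} and Lemma \ref{lem:conc}, condition (A2) implies
\begin{equation}\label{eq:cost}
\sum_{k<n}\log\frac1{G_k(vb_n)}=O(n)\quad\text{for every }v>0.
\end{equation}

Set $\alpha=p_*/40$. The next lemma is the central estimate: the process can
become small only if the preceding steps had, on the average, a fair chance to
be small.

\begin{lem}\label{lem:key}
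There is $C_0\ge1$, depending only on $p_*\,$, with the following property. If
$r>0$ and $\mu_j\bigl((r/2,\infty)\bigr)\le\alpha$, then
$$
\sum_{k=i}^{j-1}\log\frac1{G_k(r)}\le C_0\,(j-i)\quad\text{for all }i<j.
$$
\end{lem}

\begin{proof}
Let $E=[0<R_j\le r/2]$. By Lemma \ref{lem:rep},
$2^j\,\Prob(E)\ge p_*-\alpha$. Fix $k<j$ and put $W=R_j+Y_k\,$. On
$E\cap[Y_k>r]$ we have $W>r$ and $W-r/2\le Y_k<W$. Lemma \ref{lem:conc}(a)
yields
$$
\Prob\bigl(E\cap[Y_k>r]\bigr)\le6\,G_k(r/2)\,\Prob[W>r]
\le6\,\Prob[R_j>r/2]\le6\alpha\,2^{-j}.
$$
Write $c_k=-\log G_k(r)$. With sums over $i\le k<j$, let $\Gamma=\sum c_k\,$,
which we may assume positive, and
$$
A=\Bigl[\,\sum c_k\ch_{[Y_k\le r]}\ge\Gamma/2\,\Bigr].
$$
Markov's inequality gives $2^j\,\Prob(E\setminus A)\le12\alpha$, so that
$2^j\,\Prob(E\cap A)\ge p_*/2$.

On the other hand, $E$ is contained in the event $[R_i>0]$, which is
independent of $A$ and has probability at most $2^{-i}$. Also,
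$\Ex\bigl(\exp(c_k\ch_{[Y_k\le r]})\bigr)\le2$, whence
$\Prob(A)\le2^{j-i}e^{-\Gamma/2}$. Altogether, $p_*/2\le4^{j-i}e^{-\Gamma/2}$.
\end{proof}

\begin{cor}\label{cor:loud}
Under \emph{(A1)} there are $\eta',c>0$ such that, for all large $n$, at least
$cn$ indices $k<n$ satisfy $\mu_k\bigl((\eta'b_n\,,\infty)\bigr)>\alpha$.
\end{cor}

\begin{proof}
In the first case of (A1), take $\eta'=1/2$ and use Lemma \ref{lem:conc}(b). In
the second case, let $\eta'=\eta/2$, $r=\eta b_n$ and $c_k=-\log G_k(r)$. Call
$k$ \emph{quiet} if $\mu_k\bigl((r/2,\infty)\bigr)\le\alpha$; then $c_k\le1/4$.
We may suppose that there is a largest quiet index $j<n$. Let $N$ be the number
of non-quiet indices below $j$.

Each maximal run of those indices is followed by a quiet one. By Lemma
\ref{lem:key}, $\sum_{k<j}c_k\le j/4+C_0N$. If $\xi>nr$ and $Y_k\le r$ for all
$k<j$, then $R_j>0$. Hence \eqref{eq:basic} and (A1) give
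$\sum_{k<j}c_k\ge j\log2-n/4$. It follows that
$$
C_0\,(N+n-j)\ge(\log2-1/2)\,n\,,
$$
and the number of non-quiet indices below $n$ is $N+n-j-1$.
\end{proof}

\begin{pro}\label{pro:apriori}
Under \emph{(A1)--(A3)} there is $\delta\in(0,1)$ such that, for all large $n$,
$$
\sum_{k<n}\mu_k\bigl([\delta b_n\,,b_n/\delta]\bigr)\ge\delta n\,.
$$
\end{pro}

\begin{proof}
Otherwise there is a subsequence along which the sum is $o(n)$ for every
$\delta$. We work along it, and set $r=\eta'b_n$ and $z_k=G_k(r)$. Take two
independent samples of $\mu_k\,$, and distinguish whether the second one
exceeds $xb_n\,$. We get
$$
z_{k+1}\le G_k(xb_n+r)^2+\sup_{y>xb_n}\mu_k\bigl([y-r,y+r]\bigr).
$$
The first term is at most $z_k^2+2\mu_k\bigl((r,xb_n+r]\bigr)$. Letting
$n\to\infty$ and then $x\to\infty$, we deduce from (A3) that
$\sum_{k<n}(z_{k+1}-z_k^2)^+=o(n)$. By iteration,
$$
\sum_{k<n-l}\bigl(z_{k+l}-z_k^{2^l}\bigr)^+=o(n)\quad\text{for each fixed }l.
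$$
By Corollary \ref{cor:loud}, there are therefore $cn-o(n)$ indices $k<n-l$ with
$z_{k+l}\le2(1-\alpha)^{2^l}$. Since $c$ does not depend on $l$, this
contradicts \eqref{eq:cost} when $l$ is large.
\end{proof}

\section{A ratio limit theorem}\label{sec:ratio}

Let $\nu_n$ be the average of the laws of $Y_k/b_n$ over $k<n$. A \emph{limit
measure} is a vague limit of a subsequence of $(\nu_n)$ on $[0,\infty)$. Under
(A1)--(A3), every limit measure charges $(0,\infty)$, by Proposition
\ref{pro:apriori}. We begin by showing that the shape of the positive part of
$\mu_n$ determines its mass.

\begin{lem}\label{lem:mass}
\emph{(a)} If $s_n>0$ and
$\sup_{y\ge0}\bigl|\Prob[s_nY_n>y]-p_ne^{-y}\bigr|\to0$, then $s_nY_n\to\Exp(1)$
in law.
\\[3pt]
\emph{(b)} Let $h=1$ and $q=e^{-\theta}$, where $0<\theta\le\infty$. If
$\sup_{j\ge0}\bigl|\Prob[Y_n>j]-p_nq^j\bigr|\to0$, with $j$ an integer and
$0^0=1$, then $\mu_n\to\gamma_{1,\theta}\,$.
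\end{lem}

\begin{proof}
Put $q=1$ in case (a). We have to show that $p_n\to(1+q)/2$. In both cases,
$$
p_{n+1}=2\int\mu_n\bigl((y,\infty)\bigr)\,\mu_n(dy)
=2p_n\Bigl(1-\frac{p_n}{1+q}\Bigr)+o(1)\,.
$$
Thus $u_n=1-2p_n/(1+q)$ satisfies $u_{n+1}=u_n^2+o(1)$. Since $u_n\le1-p_*\,$,
this forces $u_n\to0$.
\end{proof}

The next proof derives a ratio limit from exponential concentration, in the
tradition of {\sc Kingman and Orey}~\cite{KiOr}.

\begin{pro}\label{pro:ratio}
Suppose that $s_nb_n$ is bounded away from $0$ and $\infty$, and that
\begin{equation}\label{eq:sharp}
n\log2+\Lambda(s_n)-\psi_n(s_n)=o(n)\,.
\end{equation}
\emph{(a)} If the support of every limit measure generates a dense subgroup of
$\R$, then $s_nY_n\to\Exp(1)$ in law.
\\[3pt]
\emph{(b)} If $h=1$, $b_n\equiv1$, $s_n\to\theta$, and every limit measure
charges the point $1$, then $\mu_n\to\gamma_{1,\theta}\,$.
\end{pro}

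\begin{proof}
It suffices to verify the hypotheses of Lemma \ref{lem:mass} along a further
subsequence of any given one. So we assume that $s_nb_n\to\lambda$ and
$\nu_n\to\nu$. We write $s=s_n\,$, $b=b_n\,$, $\pi_k=\pi_k^s$ and
$$
f_n(y)=2^n\,\Prob[R_n>yb]\,,\quad y\in\R\,.
$$
\emph{Step 1.} Let $B$ be an event that depends on $Y_0\,,\dots,Y_{n-1}$ only.
For fixed $y$, condition \eqref{eq:sharp} gives
\begin{equation}\label{eq:gibbs}
2^n\,\Prob\bigl(B\cap[R_n>yb]\bigr)\le2^n\,\Ex\bigl(e^{s(R_n-yb)};B\bigr)
=e^{o(n)}\,\Prob^s(B)\,.
\end{equation}
\emph{Step 2.} Let $a>0$ belong to $\supp(\nu)$, and let $0<\ep<a/2$. Put
$I=[0,\ep b]$ and $J=\bigl((a-\ep)b,(a+\ep)b\bigr)$, and
$$
U=\sum_{k<n}\pi_k(J)\,\ch_I(Y_k)\,,\qquad V=\sum_{k<n}\pi_k(I)\,\ch_J(Y_k)\,.
$$
Under $\Prob^s$, both have the mean $\overline U=\sum_{k<n}\pi_k(I)\pi_k(J)$. We
have $\pi_k(I)\ge c$ by Lemma \ref{lem:conc}(c), and
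$\pi_k(J)\ge c\,\mu_k(J)$. Since $a\in\supp(\nu)$, we get
$\overline U\ge cn$.

In particular, $U/\overline U$ and $V/\overline U$ are bounded. By Hoeffding's
inequality, any fixed deviation of these ratios from $1$ is exponentially
unlikely under $\Prob^s$. Together with \eqref{eq:gibbs}, this yields
\begin{equation}\label{eq:UV}
2^n\,\Ex\bigl(U\,;R_n>yb\bigr)/\overline U=\bigl(1+o(1)\bigr)f_n(y)+o(1)
\end{equation}
for fixed $y$, and the same with $V$ in the place of $U$.
\\[3pt]
\emph{Step 3.} With $W_k=R_n+Y_k\,$, we have
\begin{align*}
\Ex\bigl(U\,;R_n>yb\bigr)&=\sum_{k<n}\int_I\!\int_J
\Prob[W_k-u>yb]\;\pi_k(dv)\,\mu_k(du)\,,\\
\Ex\bigl(V\,;R_n>yb\bigr)&=\sum_{k<n}\int_I\!\int_J
\Prob[W_k-v>yb]\;\mu_k(dv)\,\pi_k(du)\,.
\end{align*}
Now $\pi_k(dv)\,\mu_k(du)=e^{-s(v-u)}\mu_k(dv)\,\pi_k(du)$, and
$a-2\ep<(v-u)/b<a+\ep$. Comparing the two lines and using \eqref{eq:UV}, we
obtain
\begin{align*}
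f_n(y)&\le\bigl(e^{-\lambda(a-2\ep)}+o(1)\bigr)f_n(y-a-\ep)+o(1)\,,\\
f_n(y)&\ge\bigl(e^{-\lambda(a+\ep)}+o(1)\bigr)f_n(y-a+2\ep)-o(1)\,.
\end{align*}
\emph{Step 4.} As $f_n(0)\le1$, the last inequality shows that the
non-increasing functions $f_n$ are locally bounded on $\R$, uniformly in $n$.
Along a subsequence they converge to a right-continuous function $f$ at its
points of continuity. Letting $\ep\to0$, we find that
$f(y)=e^{-\lambda a}f(y-a)$ for all but countably many $y$, and hence for all
$y$. Thus every point of $\supp(\nu)$ is a period of $e^{\lambda y}f(y)$.

In case (a), that function is constant. Then $f$ is continuous and vanishes at
$+\infty$, so that $f_n\to f$ uniformly on $[0,\infty)$. In case (b), the $f_n$
are constant on each interval $[j,j+1)$, and $f_n(j)\to f(0)e^{-\theta j}$
uniformly in $j\ge0$. In both cases $f_n(0)=p_n\,$, and Lemma \ref{lem:rep}
gives the hypothesis of Lemma \ref{lem:mass}.
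\end{proof}

When the tail is very light, a one-sided version of this comparison will be
enough.

\begin{lem}\label{lem:onesided}
Let $0<\ep<y$, let $J\subset(\ep,y]$ be a Borel set, and put
$N=\sum_{k<n}\mu_k(J)$. If $0<x<\ep N$, then
$$
\mu_n\bigl((y,\infty)\bigr)\le\frac{x}{\ep N-x}+2^n\,\Prob[\xi>x]\,.
$$
\end{lem}

\begin{proof}
Since $(R_n+Y_k\,,\xi)$ is independent of $Y_k\,$,
$$
\mu_k(J)\,\Prob[Y_k\le\ep,\,R_n>y,\,\xi\le x]\le\Prob[Y_k\in J,\,R_n>0,\,\xi\le x]\,.
$$
If $R_n>0$ and $\xi\le x$, then at most $x/\ep$ of $Y_0\,,\dots,Y_{n-1}$ exceed
$\ep$. Summing over $k<n$ gives
$(N-x/\ep)\,\Prob[R_n>y,\,\xi\le x]\le2^{-n}x/\ep$.
\end{proof}

\section{Domains of attraction}\label{sec:domain}

In this section $b_n\equiv1$. By Lemma \ref{lem:euclid}(b) and the
Cauchy--Schwarz inequality, every limit measure $\nu$ satisfies
\begin{equation}\label{eq:supp}
\Uu\cap(0,a)\subset\supp(\nu)\quad\text{whenever }a\in\supp(\nu).
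\end{equation}

\begin{thm}\label{thm:A}
Let $\mu$ be a probability measure on $\R$ which is not a point mass, and let
$h\ge0$ be its span. Then $T^n\mu$ converges weakly to a probability measure
other than $\delta_0$ if and only if the limit
$$
\theta=\lim_{x\to\infty}-\frac1x\log\Prob[X_1>x]
$$
exists, with $0<\theta<\infty$ if $h=0$, and $0<\theta\le\infty$ if $h>0$. In
this case, $T^n\mu\to\gamma_{h,\theta}\,$.
\end{thm}

\begin{proof}
\emph{Sufficiency.} By scaling, we may assume that $h\in\{0,1\}$. Conditions
(A1) and (A2) are clear. For (A3), let $Q(Z;r)=\sup_y\Prob[y\le Z\le y+r]$.
The Kolmogorov--Rogozin inequality \cite{Ro} states that, with an absolute
constant $C$,
$$
Q(S_m;K)\le C\,\frac Kr\,\Bigl(\sum_{k<m}\bigl(1-Q(Y_k;r)\bigr)\Bigr)^{-1/2}
\quad\text{for }0<r\le K.
$$
We have $G_{k+1}(r)\ge Q(Y_k;r)^2$, whence
$1-Q(Y_k;r)\ge\frac12\Prob[Y_{k+1}>r]$. For $r=\eta'$ the series diverges, by
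Corollary \ref{cor:loud}. Thus $Q(S_m;K)\to0$ as $m\to\infty$, for every $K$.
Now apply Lemma \ref{lem:smooth} with $Z=S_m\,$, choosing first $m$ and then $x$
large. This proves (A3).

By Proposition \ref{pro:apriori}, every limit measure $\nu$ has a positive point
in its support. By \eqref{eq:supp} and Lemma \ref{lem:euclid}(a), that support
generates a dense group if $h=0$, while $\nu(1)>0$ if $h=1$.

Suppose first that $\theta<\infty$. Let $s_n<\theta$ tend to $\theta$ so slowly
that $\Lambda(s_n)=o(n)$. For each $s>\theta$ we have
$\Prob[\xi>x]\ge c_s\,e^{-sx}$ for all $x\ge0$, and so
$$
2^{-n}\ge\Prob[\xi>S_n]\ge c_s\,e^{-\psi_n(s)}.
$$
By concavity, $\psi_n(s_n)\ge(s_n/s)\,\psi_n(s)$. Letting $s\downarrow\theta$
and recalling \eqref{eq:basic}, we obtain \eqref{eq:sharp}. Proposition
\ref{pro:ratio} gives $\mu_n\to\gamma_{h,\theta}\,$.

Now suppose that $\theta=\infty$ and $h=1$. As every limit measure charges $1$,
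we have $\sum_{k<n}\mu_k(1)\ge cn$ for large $n$. Apply Lemma
\ref{lem:onesided} with $\ep=1/2$, $y=1$, $J=\{1\}$ and $x=\tau n$, where
$\tau>0$ is arbitrarily small. Since $2^n\,\Prob[\xi>\tau n]\to0$, we find that
$\Prob[Y_n>1]\to0$. Lemma \ref{lem:mass}(b) applies with $q=0$.
\\[6pt]
\emph{Necessity.} Let $\mu_n\to\nu\ne\delta_0\,$. Since $T$ is weakly
continuous, $\nu$ is a fixed point, so that $\nu=\gamma_{h',\theta}$ for some
$h'$ and $\theta$. If $h>0$, then $\nu$ lives on $h\Z$, and $h'$ is a positive
multiple of $h$. If $h'>0$, then $\Uu\cap(0,h')=\emptyset$ by \eqref{eq:supp},
and $h\ge h'$ by Lemma \ref{lem:euclid}(a). Therefore $h'=h$. It remains to show
that $\varphi(x)/x\to\theta$.

For $s>0$ we have
$$
\psi_n(s)/n\to\ell(s)=-\log\int e^{-sy}\,\nu(dy)\,.
$$
The function $\ell$ is smooth with $\ell'>0$. One computes that
$\ell(s)<\log2$ for $s<\theta$, and that $\ell(\theta)=\log2$ if
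$\theta<\infty$.

Fix $0<s<\theta$ and $\ep>0$, and let $v=\ell'(s)$. Lemma \ref{lem:GE}, applied
to $-S_n\,$, gives
$$
\Prob[S_n<(v+\ep)n]\ge2^{-n}e^{svn-o(n)}.
$$
The product of this probability with $\Prob[\xi>(v+\ep)n]$ is at most $2^{-n}$.
Hence $\varphi\bigl((v+\ep)n\bigr)\ge svn-o(n)$. As $\varphi$ is monotone and
$\ep$, $s$ are arbitrary,
\begin{equation}\label{eq:liminf}
\liminf_{x\to\infty}\varphi(x)/x\ge\theta\,.
\end{equation}
This finishes the case $\theta=\infty$.

If $\theta<\infty$, put $v=\ell'(\theta)$ and $B=[\,|S_n-vn|\ge\ep n\,]$, where
$0<\ep<v$. By \eqref{eq:liminf}, there is $K$ with
$\Prob[\xi>Kn]=o(2^{-n})$, and $\varphi(x)\ge\theta x-o(n)$ uniformly for
$0\le x\le Kn$. Consequently, by Lemma \ref{lem:GE},
$$
\Prob\bigl(B\cap[\xi>S_n]\bigr)\le o(2^{-n})+e^{o(n)-\psi_n(\theta)}\,\Prob^\theta(B)
=o(2^{-n})\,.
$$
In view of \eqref{eq:basic}, we get for large $n$
\begin{align*}
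p_*2^{-n-1}&\le\Prob[\xi>(v-\ep)n]\;\Prob[S_n<(v+\ep)n]\\
&\le\exp\Bigl(-\varphi\bigl((v-\ep)n\bigr)+\theta(v+\ep)n-\psi_n(\theta)\Bigr).
\end{align*}
Since $\psi_n(\theta)=n\log2+o(n)$, this shows that
$\limsup\varphi(x)/x\le\theta$.
\end{proof}

For instance, every bounded law with span $1$ is attracted by equidistribution
on $\{0,1\}$. This is the Gilbreath property on the tree. We now turn to the
remaining fixed point.

\begin{pro}\label{pro:zero}
\emph{(a)} If $T^n\mu\to\delta_0\,$, then $h=0$ and $\varphi(x)/x\to\infty$.
\\[3pt]
\emph{(b)} If $h=0$ and $\mu$ has bounded support, then $T^n\mu\to\delta_0\,$.
\end{pro}

\begin{proof}
(a) The lattice case is excluded by Lemma \ref{lem:conc}(b). For each $\tau>0$
we have $\prod_{k<n}G_k(\tau)=e^{-o(n)}$. Thus \eqref{eq:basic} gives
$\varphi(\tau n)\ge n\log2-o(n)$.

(b) All $\mu_k$ live on a bounded interval $[0,D]$. If the claim fails, there is
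$a>0$ such that $\limsup_k\mu_k(I)>0$ for every neighbourhood $I$ of $a$. Choose
$y\in\Uu\cap(0,a/2)$ and a small $\ep>0$. By Lemma \ref{lem:euclid}(b), the
interval $J=(y-4\ep,y+4\ep)$ satisfies $\sum_k\mu_k(J)=\infty$. Lemma
\ref{lem:onesided} with $x=D$ yields $\mu_n\bigl((y+4\ep,\infty)\bigr)\to0$, a
contradiction.
\end{proof}

\begin{exs}
(a) Let $\mu(2^j)$ be proportional to $\exp(-2^j)$ for $j\ge1$. The moment
generating function has radius of convergence $1$, but $\varphi(x)/x$
oscillates. By the last two results, $T^n\mu$ has no weak limit.
\\[3pt]
(b) The conditions of Proposition \ref{pro:zero}(a) are not sufficient. Let
$\mu$ be bounded and non-lattice, so that $\Ex(S_n)=o(n)$ by Proposition
\ref{pro:zero}(b). Given $K>0$ and a large $x$, put $\ep=e^{-Kx}$ and
$\widetilde\mu=(1-\ep)\mu+\ep\delta_x\,$. We use a tilde for the objects
associated with $\widetilde\mu$. Choose $n$ with $1/16<2^n\ep\le1/8$, so that
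$n=O(x)$.

We can couple $\widetilde Y_k$ with $Y_k$ so that they differ with probability
at most $2^{k+1}\ep$. Hence $\Prob[\widetilde S_n\le x/4]\ge1/2$ when $x$ is
large. Also, $\Prob[\widetilde\xi>3x/4]\ge\ep$. By Lemma \ref{lem:rep},
$\widetilde\mu_n\bigl((x/2,\infty)\bigr)\ge1/32$.

Repeat this modification with $K=1,2,\dots$, choosing $x=x_K$ to grow so fast
that each of these lower bounds stays above $1/64$. The limiting initial law is
non-lattice and satisfies $\varphi(x)/x\to\infty$, but its iterates are not
even tight.\qed
\end{exs}

\section{Light tails}\label{sec:light}

We now determine the rate of the collapse, and its shape. Recall $\Lambda$ from
\eqref{eq:phi}. It is convex with $\Lambda(0)=0$ and $\Lambda'(0)>0$, so that an
index of regular variation must be at least $1$.

\begin{thm}\label{thm:B}
Suppose that $\mu$ has a non-zero absolutely continuous part, and that
$\Lambda$ is finite and regularly varying at infinity with index $\rho\ge1$.
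Define $\sigma_n$ by
$$
\Lambda(\sigma_n)=\kappa\,n\,,\quad\text{where}\quad
\kappa=\int_0^1\frac{w^{\rho-1}}{1+w}\,dw\,.
$$
Then $\sigma_nX_n\to\Exp(1)$ in law.
\end{thm}

\begin{proof}
Define $b_n$ by $\Lambda(1/b_n)=n$. By standard properties of regular variation
\cite[Ch.~1]{BGT}, the sequence $b_n$ is regularly varying with index
$-1/\rho$, and
$$
\Lambda(u/b_n)/n\to u^\rho\quad(u>0)\,,\qquad s\Lambda'(s)\sim\rho\Lambda(s)\quad(s\to\infty)\,.
$$
\emph{Step 1.} There are indices $m=m_n=O(\log n)$ such that
\begin{equation}\label{eq:flat}
G_m(ub_n)/G_m(xb_n)\to u/x\quad\text{for all }u,x>0.
\end{equation}
Indeed, $\mu$ dominates a measure with a bounded non-zero density $f$. Write
$\check f(y)=f(-y)$, and similarly for measures. Since $f*\check f$ is
continuous and positive at $0$, the measure $\mu_0$ dominates the one with
density $f_0=\ep\ch_{(0,\ep)}$ for some small $\ep$.

We decompose $\mu_k=f_k\,dy+\zeta_k$ inductively. Here $\zeta_{k+1}$ is the
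image of $\zeta_k\otimes\zeta_k$ under the absolute difference, and
$$
f_{k+1}=2\,\bigl(f_k*\check\mu_k+\check f_k*\zeta_k\bigr)\,\ch_{(0,\infty)}\,.
$$
The mass of $\zeta_k$ is $\|\zeta_k\|=(1-\ep^2)^{2^k}$, and the total variation
of the function $f_k$ on $\R$ is $O(C^k)$. Hence $g_k=f_k*\check f_k$ has
Lipschitz constant $O(C^{2k})$, and
$$
G_{k+1}(r)=2r\,g_k(0)+O\bigl(C^{2k}r^2+\|\zeta_k\|\bigr).
$$
As $\Ex(Y_k)\le2^k\,\Ex(\xi)$, the integral of $f_k$ over
$[0,2^{k+1}\Ex(\xi)]$ is at least $1/4$ for large $k$. Therefore
$g_k(0)=\int f_k^2\ge c\,2^{-k}$. Take $k=\lfloor c'\log n\rfloor$ with $c'>0$
small. Since $b_n=n^{-1/\rho+o(1)}$, the error term is negligible for
$r=ub_n\,$. This proves \eqref{eq:flat} with $m=k+1$.
\\[3pt]
\emph{Step 2.} We check (A1)--(A3). Condition (A2) is clear. For (A1), apply
Lemma \ref{lem:GE} to $\xi/b_n$ at a point $u>0$ with $(\rho-1)u^\rho<1/4$.

Next, let $I\subset(xb_n\,,\infty)$ be an interval of length at most $ub_n\,$.
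By Lemma \ref{lem:smooth} with $Z=Y_m\,$, Lemma \ref{lem:conc}(a) and
\eqref{eq:flat},
$$
\mu_k(I)\le6u/x+o(1)\quad\text{uniformly in $I$ and in $k>m$.}
$$
This gives (A3), so that Proposition \ref{pro:apriori} holds with some
$\delta$. It also shows that the limit measures have no atoms in $(0,\infty)$.
As they charge $(0,\infty)$, their supports generate dense groups.
\\[3pt]
\emph{Step 3.} Let $M_k(s)$ be the mean of $\pi_k^s\,$. Then
$\psi_n'=\sum_{k<n}M_k\,$, and $sM_k(s)\le C$ by Lemma \ref{lem:conc}(c). For
$n\ge2$, the function $\Lambda'-\psi_n'$ is strictly increasing, negative at
$0$, and positive for large $s$. Let $s_n$ be its zero. The sequence $(s_n)$ is
strictly increasing. We claim that
\begin{equation}\label{eq:order}
c\le s_nb_n\le C\,,\qquad\text{and thus}\qquad cn\le\Lambda(s_n)\le Cn\,.
\end{equation}
The upper bound follows from
$\Lambda(s_n)\le s_n\Lambda'(s_n)=s_n\psi_n'(s_n)\le Cn$.

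For the lower bound, fix $0<\omega<\delta^{2\rho}$ and an integer $d$. Put
$n_l=\lfloor\omega^ln\rfloor$ for $0\le l\le d$, and $s=1/b_{n_d}\,$. For large
$n$ the intervals $[\delta b_{n_l}\,,b_{n_l}/\delta]$ are disjoint, and
$sy\le1/\delta$ on each of them. Since $M_k(s)\ge\Ex(Y_ke^{-sY_k})$, Proposition
\ref{pro:apriori} yields
$$
\psi_n'(s)\ge\delta^2e^{-1/\delta}\sum_{l=0}^dn_l\,b_{n_l}
\ge\delta^2e^{-1/\delta}\,(d+1)\,\frac{\Lambda(s)}s\,.
$$
In the last step we used that $\Lambda(t)/t$ is increasing. If $d$ is chosen
large enough, the right hand side exceeds $\Lambda'(s)$ for all large $n$. Then
$s_n>s\ge c/b_n\,$.
\\[3pt]
\emph{Step 4.} We prove \eqref{eq:sharp}. Let $\Psi_n(u)=\psi_n(u/b_n)/n$. By
\eqref{eq:basic} and Lemma \ref{lem:conc}(c), the functions $\Psi_n\,$,
$\Psi_n'$ and $\Psi_n''$ are locally bounded on $(0,\infty)$, uniformly in $n$.
Passing to subsequences, we may assume that $s_nb_n\to\lambda$, and that
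$\Psi_n$ converges to some $\Psi$ locally in $C^1$.

For $s=u/b_n\,$, the variance of $\pi_k^s$ is at least
$$
(\delta b_n/2)^2\;\pi_k^s\bigl([0,\delta b_n/2]\bigr)\;
\pi_k^s\bigl([\delta b_n\,,b_n/\delta]\bigr)
\ge c\,b_n^2\,\mu_k\bigl([\delta b_n\,,b_n/\delta]\bigr),
$$
locally uniformly in $u$. By Proposition \ref{pro:apriori}, $\Psi_n''\le-c$
locally. Hence $g(u)=u^\rho-\Psi(u)$ is strictly convex, and $g'(\lambda)=0$ by
the choice of $s_n\,$.

Apply Lemma \ref{lem:GE} to $R_n/b_n$ at a point $u>\lambda$. As $g'(u)>0$ and
$\Prob[R_n>0]\le2^{-n}$, we get $g(u)-u\,g'(u)\le-\log2$. Letting
$u\downarrow\lambda$ gives $g(\lambda)\le-\log2$. Together with
\eqref{eq:basic}, this is \eqref{eq:sharp}.

Proposition \ref{pro:ratio}(a) now shows that $s_nY_n\to\Exp(1)$ in law.
Applying $T$, we see that $s_nY_{n+1}$ has the same limit. Therefore
$s_{n+1}/s_n\to1$.
\\[3pt]
\emph{Step 5.} It remains to identify $s_n\,$. For $\ep n\le k<n$, the ratios
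$s_n/s_k$ are bounded by \eqref{eq:order}. Thus Step 4 implies
$$
s_nM_k(s_n)=\frac{s_n}{s_n+s_k}+o(1)
$$
uniformly in this range. The indices $k<\ep n$ contribute at most $C\ep n$ to
$s_n\psi_n'(s_n)=s_n\Lambda'(s_n)$. Using $s_{n+1}\sim s_n\,$, we conclude that
$$
\sum_{k:\,s_k\le s}\frac{s}{s+s_k}\sim\rho\,\Lambda(s)\quad\text{as }s\to\infty.
$$
Let $N(s)$ be the number of $k\ge2$ with $s_k\le s$. The sum on the left equals
$$
\frac{N(s)}2+\int_0^1\frac{N(sw)}{(1+w)^2}\,dw\,.
$$
The function $H=N/\Lambda$ is bounded by \eqref{eq:order}. By dominated
convergence,
$$
\frac{H(s)}2+\int_0^1H(sw)\,\frac{w^\rho}{(1+w)^2}\,dw\to\rho\,.
$$
Put $\beta=\int_0^1w^\rho(1+w)^{-2}\,dw\le1/4$. By Fatou's lemma, the upper and
lower limits of $H$ at infinity satisfy
$$
\overline H/2+\beta\underline H\le\rho\le\underline H/2+\beta\overline H\,.
$$
Since $\beta<1/2$, they coincide, and their value is $\rho/(\beta+1/2)$.
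Integration by parts shows that this number is $1/\kappa$. Hence
$\Lambda(s_n)\sim\kappa n$, that is, $s_n\sim\sigma_n\sim\sigma_{n+1}\,$. As
$Y_n$ has the law of $X_{n+1}\,$, the proof is complete.
\end{proof}

If the support of $\mu$ has finite diameter $D$, then $\Lambda(s)\sim Ds$ and
$\kappa=\log2$. If $\mu$ is standard normal, then $\Lambda(s)\sim s^2$ and
$\kappa=1-\log2$. This gives the following.

\begin{cor}\label{cor:B}
\emph{(a)} If $\mu$ is non-singular and its support has diameter $D<\infty$,
then
$$
\frac{\log2}{D}\;n\,X_n\to\Exp(1)\quad\text{in law.}
$$
\emph{(b)} If $X_0$ is standard normal, then
$\sqrt{(1-\log2)\,n}\;X_n\to\Exp(1)$ in law.
\end{cor}

In (a), it is not enough to assume that $\mu$ is non-lattice.

\begin{exa}\label{ex:liou}
Let $e_k(t)=\Ex(1-\cos tY_k)$. If $\widehat\mu$ is the characteristic function
of $\mu$, then
\begin{equation}\label{eq:fourier}
e_0(t)=1-|\widehat\mu(t)|^2\qquad\text{and}\qquad
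e_{k+1}(t)\le1-\bigl(1-e_k(t)\bigr)^2\le2\,e_k(t)\,.
\end{equation}
Let $\mu$ be equidistribution on $\{0,z,1\}$, where $z\in(0,1)$ is irrational
and $nz$ is within $e^{-n}$ of an integer for infinitely many $n$. Along those
$n$, we have $e_n(2\pi n)\le C\,2^ne^{-2n}\to0$. So $nX_n$ has no exponential
limit, although $X_n\to0$ in probability by Proposition \ref{pro:zero}.\qed
\end{exa}

One question left open concerns bounded singular laws. If the conclusion of
Corollary \ref{cor:B}(a) holds, then \eqref{eq:fourier}, used with
$k=\lfloor\ep t\rfloor$ for arbitrary $\ep>0$, shows that
$$
\log\frac1{1-|\widehat\mu(t)|}=o(t)\quad\text{as }t\to\infty.
$$
Is this Diophantine condition also sufficient?

\begin{thebibliography}{99}

\bibitem{AlYu} Alon, N., and Yuster, R.: \emph{The 123 theorem and its
extensions.} J. Combin. Theory Ser. A {\bf 72} (1995) 322--331.

\bibitem{BaRa} Bahadur, R. R., and Ranga Rao, R.: \emph{On deviations of the
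sample mean.} Ann. Math. Statist. {\bf 31} (1960) 1015--1027.

\bibitem{BGT} Bingham, N. H., Goldie, C. M., and Teugels, J. L.: \emph{Regular
Variation.} Cambridge University Press, 1987.

\bibitem{Ch} Chase, Z.: \emph{A random analogue of Gilbreath's conjecture.}
Math. Ann. {\bf 388} (2024) 2611--2625.

\bibitem{CHT} Chase, Z., Hunter, Z., and Tao, T.: \emph{Gilbreath's conjecture:
a Cram\'er random model and a deterministic analysis.} arXiv:2607.08712 (2026).

\bibitem{CPS} da Costa, F. P., Pinto, J. T., and Sasportes, R.: \emph{The
Redner--Ben-Avraham--Kahng cluster system.} arXiv:1302.6745 (2013).

\bibitem{DeZe} Dembo, A., and Zeitouni, O.: \emph{Large Deviations Techniques
and Applications.} 2nd edition, Springer, 1998.

\bibitem{KiOr} Kingman, J. F. C., and Orey, S.: \emph{Ratio limit theorems for
Markov chains.} Proc. Amer. Math. Soc. {\bf 15} (1964) 907--910.

\bibitem{KlWo} Kloas, J., and Woess, W.: \emph{Multidimensional random walk
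with reflections.} Stochastic Process. Appl. {\bf 129} (2019) 336--354.

\bibitem{LuNo} Lu, Y., and Nowicki, T.: \emph{On the iterations of some random
functions with Lipschitz number one.} arXiv:2409.06003 (2024).

\bibitem{PuRu} Puri, P. S., and Rubin, H.: \emph{A characterization based on
the absolute difference of two i.i.d. random variables.} Ann. Math. Statist.
{\bf 41} (1970) 2113--2122.

\bibitem{RaSh} Rao, C. R., and Shanbhag, D. N.: \emph{A note on a
characteristic property based on order statistics.} Proc. Amer. Math. Soc.
{\bf 124} (1996) 299--302.

\bibitem{RBK} Redner, S., ben-Avraham, D., and Kahng, B.: \emph{Kinetics of
`cluster eating'.} J. Phys. A {\bf 20} (1987) 1231--1238.

\bibitem{Ro} Rogozin, B. A.: \emph{An estimate for concentration functions.}
Theory Probab. Appl. {\bf 6} (1961) 94--97.

\bibitem{St} Stadje, W.: \emph{A characterization of the exponential
distribution involving absolute differences of i.i.d. random variables.} Proc.
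Amer. Math. Soc. {\bf 121} (1994) 237--243.

\bibitem{Te} Teodorescu, R.: \emph{Universal limits of nonlinear measure
redistribution processes and their applications.} arXiv:1011.3085 (2010).

\end{thebibliography}

\end{document}
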